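\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\large\bf Fefferman's stability condition for the spinless Coulomb gas\\
with equal or nearly equal masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider two species of spinless fermions in $\mathbf{R}^3$ with charges
$\pm1$, in units where the two-particle atom has energy $-1/4$. For equal masses
we prove that $N_1+N_2$ particles, with $N_1,N_2\geq2$, have energy at least
$-0.228(N_1+N_2)+0.176$. If the masses differ by at most five percent, we prove
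that every cluster other than the atom has energy at least $-B(N_1+N_2-1)$ with a
constant $B<1/4$. This is the condition under which Fefferman derived the atomic
phase of the Coulomb gas in 1985. Hence the atomic phase and the Saha ionization
equilibrium hold unconditionally for these systems. The proof reduces the
many-body problem to two inequalities for a single pair.
\end{abstract}

\section{Introduction}

Let $\kappa_1,\kappa_2>0$ satisfy $\kappa_1+\kappa_2=1$. For non-negative
integers $N_1,N_2$ with $n:=N_1+N_2\geq1$, we define
\begin{align*}
H_{N_1,N_2}:=-\kappa_1\sum_{i=1}^{N_1}\Delta_{x_i}
-\kappa_2\sum_{i=N_1+1}^{n}\Delta_{x_i}+V,\qquad
V:=\sum_{i<l}\frac{e_ie_l}{|x_i-x_l|},
\end{align*}
where $x_i\in\mathbf{R}^3$, $e_i=-1$ for $i\leq N_1$, and $e_i=1$ for $i>N_1$.
The operator acts on
$\bigwedge^{N_1}L^2(\mathbf{R}^3)\otimes\bigwedge^{N_2}L^2(\mathbf{R}^3)$, and its
form domain consists of the $H^1$-functions in this space. Thus the species $j$
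consists of spinless (or fully polarized) fermions of mass $1/(2\kappa_j)$. The
case $\kappa_1=\kappa_2$ describes polarized electrons and positrons, or a
symmetric electron--hole plasma. We put
\begin{align*}
E(N_1,N_2):=\inf\sigma(H_{N_1,N_2}).
\end{align*}
The energy of the atom is $E(1,1)=-1/4$.

We recall what is known about this system. Dyson and Lenard \cite{Dy-Le} proved
the stability of matter, $E(N_1,N_2)\geq-Cn$, and Lieb and Thirring \cite{Li-Th}
gave a proof with a far smaller constant. Lieb and Lebowitz \cite{Li-Le} proved
the existence of the pressure
\begin{align*}
P(\beta,\mu):=\lim_{|\Omega|\to\infty}\frac{1}{\beta|\Omega|}
\log\sum_{N_1,N_2\geq0}e^{\beta\mu(N_1+N_2)}\tr e^{-\beta H^\Omega_{N_1,N_2}},
\end{align*}
where $H^\Omega_{N_1,N_2}$ is the Dirichlet restriction to a ball $\Omega$.
Fefferman \cite{Fe} showed that at suitably low temperature and density the
particles form an ideal gas of atoms. His theorem assumes the following
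quantitative form of the stability of matter.

\begin{assumption}\label{ass_F}
There exists $0<B<1/4$ such that
\begin{align*}
E(N_1,N_2)\geq-B(N_1+N_2-1)
\end{align*}
for every $(N_1,N_2)$ other than $(0,0)$ and $(1,1)$.
\end{assumption}

Conlon, Lieb, and Yau \cite{Co-Li-Ya} and Graf and Schenker \cite{Gr-Sc} extended
and simplified the analysis, and Macris and Martin \cite{Ma-Ma} treated partial
ionization. To state their results, we introduce the ideal densities
\begin{align*}
\rho_{\rm f}:=\frac{e^{\beta\mu}}{(4\pi\beta)^{3/2}(\kappa_1\kappa_2)^{3/4}},\qquad
\rho_{\rm a}:=\frac{e^{\beta(2\mu+1/4)}}{(4\pi\beta\kappa_1\kappa_2)^{3/2}}
\end{align*}
of the free particles of each species and of the atoms. They satisfy the Saha
relation $\rho_{\rm f}^2/\rho_{\rm a}=(4\pi\beta)^{-3/2}e^{-\beta/4}$. We write
$f\sim g$ if $f/g\to1$.

\begin{theorem}[\cite{Fe,Co-Li-Ya,Ma-Ma,Gr-Sc}]\label{thm_known}
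Under Assumption \ref{ass_F}, the following holds as $\beta\to\infty$.
\begin{enumerate}
\item[(1)] There exists $\delta>0$ such that $\beta P(\beta,\mu)\sim\rho_{\rm a}$
for each fixed $\mu\in(-1/4,-1/4+\delta)$.
\item[(2)] If $\mu=-1/4+\xi/\beta$ with $\xi\in\mathbf{R}$ fixed, then
$\beta P(\beta,\mu)\sim2\rho_{\rm f}+\rho_{\rm a}$.
\end{enumerate}
\end{theorem}

\noindent
We refer to \cite[Chapter VII]{Br-Ma} and \cite{Le} for reviews. (For particles
with spin, the ideal densities carry degeneracy factors.) Assumption \ref{ass_F}
is recorded as an unproved conjecture in, e.g., \cite[section 2]{Ba-Ma}. As far
as we know, it has not been verified for any mass ratio, with or without spin.

Our main result is the following lower bound. Put
\begin{align*}
c_1:=\frac14,\qquad c_N:=0.456N-0.176\quad(N\geq2).
\end{align*}

\begin{theorem}\label{thm_main}
For every $\kappa_1,\kappa_2$ as above and every $N_1,N_2\geq1$, we have
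\begin{align}\label{main}
E(N_1,N_2)\geq-\frac{c_{N_1}}{4\kappa_1}-\frac{c_{N_2}}{4\kappa_2}.
\end{align}
\end{theorem}

Suppose now that $|\kappa_1-\kappa_2|\leq1/40$, that is, $\kappa_j\geq0.4875$.
Then
\begin{align*}
\frac{0.456}{\kappa_j}\leq0.936,\qquad
\frac{c_2}{\kappa_1}+\frac{c_2}{\kappa_2}\leq2.946,\qquad
\frac{c_2}{\kappa_j}+\frac{c_1}{1-\kappa_j}\leq1.9976.
\end{align*}
So (\ref{main}) gives $-4E\leq2.946+0.936(n-4)$ if $N_1,N_2\geq2$, and
$-4E\leq1.9976+0.936(n-3)$ if $\min(N_1,N_2)=1$ and $n\geq3$. Both bounds are at
most $0.9988(n-1)$. If one species is absent, then $E\geq0$. This proves the
next statement.

\begin{corollary}\label{cor_main}
Suppose that the ratio of the two masses lies in $[39/41,41/39]$. Then
Assumption \ref{ass_F} holds with $B=0.2497$. In particular, both conclusions of
Theorem \ref{thm_known} hold.
\end{corollary}

\noindent
The corollary does not cover the electron--proton mass ratio, nor particles with
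two spin states. Assumption \ref{ass_F} remains open in those cases.

We compare (\ref{main}) with earlier bounds by measuring the binding energy per
pair of a large neutral system in units of $|E(1,1)|$. This quantity is at least
$1$, and Assumption \ref{ass_F} requires it to be less than $2$. The estimate in
\cite[Chapter 7]{Li-Se} gives about $7.3$ for two spin states. It is stated for
static nuclei, and it applies to all masses because $H_{N_1,N_2}$ is a convex
combination of two such problems. The estimate is proportional to the power $2/3$
of the number of spin states and of the Lieb--Thirring constant. For spinless
particles it is therefore about $4.6$. It is lowered by the recent improvements of
that constant \cite{Fr-Hu-Je-Na,Re-Sc}, but it would exceed $3$ even with the
semiclassical constant. For equal masses, Theorem \ref{thm_main} gives $1.824$,
together with the additive constant that is needed for small clusters. With two
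spin states our proof gives $3.23$ (see the remark in section \ref{sec_proof}).

The idea of the proof is as follows. Onsager's argument \cite{On} bounds $V$ from
below by writing it as a sum of squares minus the self-energies, which are
infinite for point charges. We subtract from each Fourier mode of the charge
density a momentum-dependent operator, chosen so that the difference almost
annihilates an atom at rest. The self-energy becomes finite, and there remains a
residual interaction which is minus a sum of squares. For such an interaction,
the semigroup is an average of products of one-body operators, and these map
Slater determinants to Slater determinants. We measure their growth with a weight
$a(p)$, which plays the role of the wave function of one pair. For one particle
of each species, this is a Schur test for the atom. The other particles
contribute one additional term. It is the square of a quantity which is odd under
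time reversal, and the Pauli principle bounds it by a one-body operator.

Several ingredients have well-known antecedents. The modified square is a variant
of the completion of the square in Bogoliubov theory (cf.\ \cite{Li-So}). Random
evolutions of Slater determinants are the basis of the auxiliary field Monte
Carlo method \cite{Su-Ko}, and a pair wave function is used as a weight in
\cite{Ca-Ga-Sc-Zh}. Separating two species by the Schwarz inequality goes back to
Weingarten's mass inequalities \cite{We}, and is closely related to Lieb's spin
reflection positivity \cite{Li}.

The paper is arranged as follows. In section \ref{sec_pair}, we introduce the
trial functions for one pair and calculate some integrals. In section
\ref{sec_red}, we reduce the many-body bound to two conditions on the trial
functions. In section \ref{sec_proof}, we choose these functions and prove
Theorem \ref{thm_main}. In the Appendix (section \ref{sec_app}), we check two
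inequalities in one real variable. Apart from Theorem \ref{thm_known}, which is
used only in Corollary \ref{cor_main}, the proofs do not depend on the works
cited above.

\section{Trial functions for one pair}\label{sec_pair}

We work in momentum space, and use the measures
\begin{align*}
\nu(dk):=\frac{dk}{2\pi^2|k|^2},\qquad \nu_p(dq):=\frac{dq}{2\pi^2|p-q|^2}
\end{align*}
on $\mathbf{R}^3$, so that $|x|^{-1}=\int e^{ik\cdot x}\nu(dk)$ in the sense of
distributions. Taking the Fourier transform of the product of $|x|^{-1}$ and
$e^{-c|x|}$, we have
\begin{align}\label{basic}
\int\frac{\nu_p(dq)}{(|q|^2+c^2)^2}=\frac{1}{2c(|p|^2+c^2)}\qquad(c>0).
\end{align}

By \textit{trial functions} we mean a triple $(a,m,b)$ of the following kind. The
functions $a(p)$ and $b(p)$ are continuous, radial and strictly positive. The
function $m(p,q)$ is real, bounded and continuous, depends only on $|p|$ and
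$|q|$, and satisfies $m(q,p)=-m(p,q)$. We put $f:=\sqrt b$ and
\begin{align*}
w(p)&:=\int(1-m(p,q))^2\nu_p(dq),\\
u(p)&:=w(p)+\int m(p,q)^2\frac{a(q)}{a(p)}\nu_p(dq),\\
d(p,q)&:=m(p,q)\frac{a(p)+a(q)}{\sqrt{a(p)a(q)}},\\
\Lambda(k)&:=\frac{1}{2\pi^2|k|^2}\int\frac{d(p,p+k)^2}{(f(p)+f(p+k))^2}\,dp
\qquad(k\neq0).
\end{align*}
It is convenient to write
\begin{align}\label{eps}
r:=\frac{a(q)}{a(p)},\qquad m=\frac{1-r}{1+r}-\epsilon.
\end{align}
Expanding the squares, we obtain
\begin{align}
u(p)&=\int\bigl\{r+2\epsilon r+\epsilon^2(1+r)\bigr\}\nu_p(dq),\label{u_eps}\\
d^2&=(r+r^{-1}-2)-2\epsilon(r^{-1}-r)+\epsilon^2(r+r^{-1}+2).\label{d_eps}
\end{align}
For example, (\ref{basic}) shows that
\begin{align}\label{hydrogen}
u(p)=\frac12+\frac12|p|^2\qquad\mbox{if }a(p)=(1+|p|^2)^{-2},\ \epsilon=0.
\end{align}
Up to scaling, this is the Schr\"odinger equation for the ground state of the
atom.

In the rest of the paper we use the variables
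\begin{align}\label{variables}
s:=|p|^2,\quad X:=1+|p|^2,\quad Y:=1+|q|^2,\quad z:=\frac{Y-X}{Y+X},\quad
\sigma:=\frac1{2+s}.
\end{align}

\begin{proposition}\label{prop_int}
\begin{enumerate}
\item[(1)] We have
\begin{align*}
\int\Bigl(\frac XY\Bigr)^{3/2}\nu_p(dq)
=u_0(s):=\frac2\pi(1+s)\frac{\arsinh\sqrt s}{\sqrt s}.
\end{align*}
\item[(2)] For $j=0,1,2,\ldots$, we have
\begin{align*}
\int(1-z)^2z^j\nu_p(dq)&=\frac{1+s}{\sqrt{2+s}}\,\frac{M_j(\sigma)}{j+1},\\
M_j(\sigma)&:=\frac1\pi\int_0^\pi(\sigma+(1-\sigma)\cos\theta)^jd\theta.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We insert $Y^{-3/2}=\frac4\pi\int_0^\infty(Y+\lambda^2)^{-2}d\lambda$, use
(\ref{basic}), and substitute $\tau=\lambda/\sqrt{1+\lambda^2}$. This gives
\begin{align*}
\int\frac{\nu_p(dq)}{Y^{3/2}}
=\frac2\pi\int_0^\infty\frac{d\lambda}{\sqrt{1+\lambda^2}\,(X+\lambda^2)}
=\frac2\pi\int_0^1\frac{d\tau}{X-s\tau^2}
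=\frac2\pi\frac{\arsinh\sqrt s}{\sqrt{sX}}.
\end{align*}

(2) For $|\tau|<1$ we have
\begin{align*}
\frac{(1-z)^2}{(1-\tau z)^2}=\frac{4X^2}{(1-\tau)^2(|q|^2+c^2)^2},\qquad
c^2=1+\frac{1+\tau}{1-\tau}X.
\end{align*}
By (\ref{basic}), the $\nu_p$-integral of this function is
\begin{align*}
\frac{X}{(1-\tau)c}
&=\frac{1+s}{\sqrt{2+s}}\bigl\{(1-\tau\sigma)^2-\tau^2(1-\sigma)^2\bigr\}^{-1/2}\\
&=\frac{1+s}{\sqrt{2+s}}\,\frac1\pi\int_0^\pi
\frac{d\theta}{1-\tau(\sigma+(1-\sigma)\cos\theta)}.
\end{align*}
We compare the coefficients of $\tau^j$.
\end{proof}

\section{Reduction of the many-body problem to one pair}\label{sec_red}

\begin{proposition}\label{prop_red}
For $j=1,2$, let $N_j\geq1$, let $(a_j,m_j,b_j)$ be trial functions, and let
$\alpha_j,\alpha_j'>0$. Suppose that
\begin{align}\label{cond1}
u_j(p)+\Bigl(1-\frac1{N_j}\Bigr)b_j(p)\leq\alpha_j+\alpha_j'|p|^2
\qquad(p\in\mathbf{R}^3).
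\end{align}
If $N_j\geq2$, suppose further that $\Lambda_j(k)\leq1$ for every $k\neq0$. Then
\begin{align*}
E(N_1,N_2)\geq-N_1\eta_1-N_2\eta_2,\qquad
\eta_j:=\frac{\alpha_j\alpha_j'}{4\kappa_j}.
\end{align*}
\end{proposition}

The condition on $\Lambda$ is used through the following lemma, in which the
bound $\gamma\leq1$ expresses the Pauli principle.

\begin{lemma}\label{lem_pauli}
Let $(a,m,b)$ be trial functions with $\Lambda\leq1$. Let $\gamma$ be a finite
rank operator on $L^2(\mathbf{R}^3)$ with $0\leq\gamma\leq1$, whose kernel
$\gamma(p,q)$ has compact support. Then
\begin{align}\label{pauli}
\frac12\int\Bigl|\int d(p,p+k)\gamma(p,p+k)\,dp\Bigr|^2\nu(dk)\leq\tr(b\gamma).
\end{align}
\end{lemma}

\begin{proof}
Let $\widetilde\gamma(p,q):=\gamma(-q,-p)$. This is the kernel of the time
reversal of $\gamma$, so $\widetilde\gamma\geq0$. Since $d(-q,-p)=-d(p,q)$, the
substitution $p\mapsto-p-k$ shows that $\gamma$ can be replaced by
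$(\gamma-\widetilde\gamma)/2$ in the inner integral. By the Schwarz inequality in
$p$ and $\Lambda\leq1$, the left hand side of (\ref{pauli}) is at most
\begin{align}\label{pauli2}
\frac18\iint(f(p)+f(q))^2|\gamma(p,q)-\widetilde\gamma(p,q)|^2\,dp\,dq.
\end{align}
We write $(f(p)+f(q))^2=(f(p)-f(q))^2+4f(p)f(q)$. Both weights are invariant
under $(p,q)\mapsto(-q,-p)$. Hence
\begin{align*}
\iint(f(p)-f(q))^2|\gamma-\widetilde\gamma|^2
&\leq4\iint(f(p)-f(q))^2|\gamma|^2,\\
4\iint f(p)f(q)|\gamma-\widetilde\gamma|^2
&=8\iint f(p)f(q)|\gamma|^2-8\tr(f\gamma f\widetilde\gamma).
\end{align*}
The last trace is non-negative, because $f\gamma f\geq0$ and
$\widetilde\gamma\geq0$. Therefore (\ref{pauli2}) is at most
\begin{align*}
\frac12\iint(f(p)^2+f(q)^2)|\gamma(p,q)|^2\,dp\,dq=\tr(b\gamma^2)\leq\tr(b\gamma).
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_red}]
If we replace $(a,m,b)$ by
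$(a(p/\lambda),m(p/\lambda,q/\lambda),\lambda b(p/\lambda))$, then $u(p)$ becomes
$\lambda u(p/\lambda)$ and $\Lambda(k)$ becomes $\Lambda(k/\lambda)$. We do this
for the species $j$ with $\lambda=\alpha_j'/(2\kappa_j)$. So we may assume,
instead of (\ref{cond1}), that
\begin{align}\label{cond2}
u_j(p)+(1-N_j^{-1})b_j(p)-2\kappa_j|p|^2\leq2\eta_j.
\end{align}
For a one-body operator $O$, we denote by $O^{(i)}$ its action on the $i$-th
particle. If $O$ is built from the trial functions or from $\kappa$, we use those
of the species of that particle.

Fix $R>0$, and let $\mathfrak h:=L^2(\{|p|\leq R\})$ and
$\mathcal H_R:=\bigwedge^{N_1}\mathfrak h\otimes\bigwedge^{N_2}\mathfrak h$. The
union of the spaces $\mathcal H_R$ is a form core of $H_{N_1,N_2}$, so it
suffices to bound the form on $\mathcal H_R$. Below, constants denoted by $C$ and
the $O$-terms may depend on $R$, $N_j$, $\kappa_j$ and the trial functions.

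\medskip\noindent\textit{Step 1. Completion of the square.}
On $L^2(\mathbf{R}^3)$, define
\begin{align*}
(T_k\varphi)(p+k):=\varphi(p),\qquad(L_k\varphi)(p+k):=m(p,p+k)\varphi(p).
\end{align*}
Then $T_k$ is the multiplication by $e^{ik\cdot x}$, and
\begin{align}\label{adjoint}
T_k^*=T_{-k},\qquad L_k^*=-L_{-k}.
\end{align}
From now on, all $k$-integrals are taken over $|k|\leq2R$.

Let $\psi\in\mathcal H_R$ be a unit vector, and write
$\langle O\rangle:=(\psi,O\psi)$. For $i\neq l$, the function
$k\mapsto\langle T_{-k}^{(i)}T_k^{(l)}\rangle$ is the characteristic function of
the distribution of $x_l-x_i$, and it vanishes for $|k|>2R$. So its
$\nu$-integral is $\langle|x_i-x_l|^{-1}\rangle$. We expand the inequality
\begin{align*}
0\leq\frac12\int\Bigl\|\sum_ie_i(T_k-L_k)^{(i)}\psi\Bigr\|^2\nu(dk).
\end{align*}
The diagonal terms contribute at most $\frac12\sum_i\langle w^{(i)}\rangle$. By
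(\ref{adjoint}), the remaining terms are
\begin{align*}
\frac12\sum_{i\neq l}e_ie_l\int
\bigl\langle(T_{-k}+L_{-k})^{(i)}(T_k-L_k)^{(l)}\bigr\rangle\nu(dk).
\end{align*}
The products of two $T$'s give $\langle V\rangle$. The two mixed products cancel,
as we see from the change $(i,l,k)\mapsto(l,i,-k)$ in one of them. Thus
\begin{align}\label{square}
\langle V\rangle\geq-\frac12\sum_i\langle w^{(i)}\rangle
-\sum_{i<l}e_ie_l\int\bigl\langle(L_k^*)^{(i)}L_k^{(l)}\bigr\rangle\nu(dk).
\end{align}
The right hand side does not change if $L_k$ is replaced by its compression to
$\mathfrak h$. We denote this compression again by $L_k$. It still satisfies
(\ref{adjoint}).

Let $Z:=\nu(\{|k|\leq2R\})<\infty$. Let $k$ be a random vector with distribution
$\nu/Z$ on this ball, and let $\theta$ be independent of $k$ and uniform on
$[0,2\pi]$. For a species of charge $e_*=\pm1$, we define self-adjoint operators
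on $\mathfrak h$ by
\begin{align*}
G:=e_*\sqrt{Z/2}\,\bigl(e^{i\theta}L_k+e^{-i\theta}L_k^*\bigr),\qquad
h:=\kappa|p|^2-\frac12w(p).
\end{align*}
The same pair $(k,\theta)$ is used for both species. The operator $G$ is
uniformly bounded, and $h$ is bounded since $0\leq w\leq u$ and (\ref{cond2})
holds. Expectations of operators are taken in the weak sense. Averaging over
$\theta$ and using (\ref{adjoint}), we have $\mathbf E[G]=0$ and
\begin{align*}
\mathbf E[G^{(i)}G^{(l)}]=e_ie_l\int(L_k^*)^{(i)}L_k^{(l)}\nu(dk)\qquad(i\neq l).
\end{align*}
So (\ref{square}) means that, as forms on $\mathcal H_R$,
\begin{align}\label{K}
H_{N_1,N_2}\geq K:=\sum_ih^{(i)}-\sum_{i<l}\mathbf E[G^{(i)}G^{(l)}].
\end{align}

\medskip\noindent\textit{Step 2. Growth of Slater determinants.}
In this step we consider one species and omit the index $j$. Let $A$ be the
multiplication by $a(p)$, which is bounded and has a bounded inverse on
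$\mathfrak h$. For small $\tau>0$ and $S\in\bigwedge^N\mathfrak h$, put
\begin{align*}
U:=1+\sqrt\tau\,G-\tau h,\qquad F(S):=(S,A^{\otimes N}S).
\end{align*}
We claim that
\begin{align}\label{onestep}
\mathbf E[F(U^{\otimes N}S)]\leq(1+2N\eta\tau+C\tau^{3/2})F(S)
\end{align}
for every Slater determinant $S=\varphi_1\wedge\cdots\wedge\varphi_N\neq0$, with
$C$ independent of $S$.

Since $h$ commutes with $A$, we have in the operator norm
\begin{align*}
&A^{-1/2}UAUA^{-1/2}=1+\sqrt\tau\,D+\tau D'+O(\tau^{3/2}),\\
&D:=A^{-1/2}(GA+AG)A^{-1/2},\qquad D':=A^{-1/2}GAGA^{-1/2}-2h.
\end{align*}
Let $\gamma$ be the orthogonal projection onto the span of the vectors
$A^{1/2}\varphi_1,\ldots,A^{1/2}\varphi_N$. Then $F(U^{\otimes N}S)/F(S)$ is the
determinant of the compression of $A^{-1/2}UAUA^{-1/2}$ to the range of $\gamma$.
We expand this $N\times N$ determinant and use $\mathbf E[D]=0$. This gives
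\begin{align}\label{det}
\frac{\mathbf E[F(U^{\otimes N}S)]}{F(S)}
=1+\tau\tr(\gamma\,\mathbf E[D'])
+\frac\tau2\mathbf E\bigl[(\tr\gamma D)^2-\tr((\gamma D\gamma)^2)\bigr]
+O(\tau^{3/2}),
\end{align}
uniformly in $\gamma$.

We have $\mathbf E[GAG]=\int L_k^*AL_k\,\nu(dk)$. This is the multiplication by
$\int_{|q|\leq R}m(p,q)^2a(q)\nu_p(dq)$, and so
\begin{align}\label{first}
\mathbf E[D']\leq u(p)-2\kappa|p|^2.
\end{align}
Next, $\gamma D\gamma$ is self-adjoint and has rank at most $N$. Hence
$\tr((\gamma D\gamma)^2)\geq(\tr\gamma D)^2/N$. The operator
$A^{-1/2}(L_kA+AL_k)A^{-1/2}$ has the same form as $L_k$, with $d$ in place of
$m$. Therefore
\begin{align*}
\mathbf E[(\tr\gamma D)^2]
=\int\Bigl|\int d(p,p+k)\gamma(p,p+k)\,dp\Bigr|^2\nu(dk).
\end{align*}
For $N\geq2$, Lemma \ref{lem_pauli} now gives
\begin{align}\label{second}
\frac12\mathbf E\bigl[(\tr\gamma D)^2-\tr((\gamma D\gamma)^2)\bigr]
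\leq(1-N^{-1})\tr(b\gamma).
\end{align}
For $N=1$, both sides of (\ref{second}) vanish. The claim (\ref{onestep}) follows
from (\ref{det}), (\ref{first}), (\ref{second}), (\ref{cond2}), and
$\tr\gamma=N$.

\medskip\noindent\textit{Step 3. Conclusion.}
Let $T>0$ and $\tau=T/\ell$, where $\ell$ is a large integer. Take $\ell$
independent copies of $(k,\theta)$, and let $W_j=U_{j,\ell}\cdots U_{j,1}$ be the
product of the corresponding operators $U$ of the species $j$. By (\ref{K}) and
$\mathbf E[G]=0$, the expectation of
$U_{1,1}^{\otimes N_1}\otimes U_{2,1}^{\otimes N_2}$ is $1-\tau K+O(\tau^{3/2})$.
By independence,
\begin{align}\label{product}
\mathbf E[W_1^{\otimes N_1}\otimes W_2^{\otimes N_2}]
=\bigl(1-\tau K+O(\tau^{3/2})\bigr)^\ell\to e^{-TK}\qquad(\ell\to\infty)
\end{align}
in norm on $\mathcal H_R$.

Let $S_j\in\bigwedge^{N_j}\mathfrak h$ be normalized Slater determinants. For
small $\tau$ each $U$ is invertible, so it maps non-zero Slater determinants to
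non-zero Slater determinants. Thus we can iterate (\ref{onestep}) by
conditioning. Since $F(S)$ is comparable to $\|S\|^2$, we obtain
\begin{align*}
\limsup_{\ell\to\infty}\mathbf E\bigl[\|W_j^{\otimes N_j}S_j\|^2\bigr]
\leq Ce^{2N_j\eta_jT},
\end{align*}
with $C$ independent of $T$. For $\Psi=S_1\otimes S_2$, (\ref{product}) and the
Schwarz inequality for $\mathbf E$ give
\begin{align*}
(\Psi,e^{-TK}\Psi)
=\lim_{\ell\to\infty}
\mathbf E\bigl[(S_1,W_1^{\otimes N_1}S_1)(S_2,W_2^{\otimes N_2}S_2)\bigr]
\leq Ce^{(N_1\eta_1+N_2\eta_2)T}.
\end{align*}
Letting $T\to\infty$, we see that the spectral projection of $K$ for the interval
$(-\infty,-N_1\eta_1-N_2\eta_2)$ annihilates $\Psi$. Such vectors $\Psi$ span a
dense subspace of $\mathcal H_R$. Hence $K\geq-N_1\eta_1-N_2\eta_2$. This bound is
independent of $R$, and (\ref{K}) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

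With the notation (\ref{eps}) and (\ref{variables}), we choose
\begin{align}\label{choice}
a:=X^{-3/2},\qquad\epsilon:=\frac12z(1-z^2)^{5/2},\qquad
b:=\frac25\,\frac{X^2}{X+12}.
\end{align}
Then $r=((1-z)/(1+z))^{3/2}$. The exchange of $p$ and $q$ changes $(z,r)$ into
$(-z,1/r)$, so these are trial functions. The function $a$ decays more slowly
than in (\ref{hydrogen}), which reduces $\Lambda(k)$ for large $k$. The term
$\epsilon$ reduces $\Lambda(k)$ for small $k$.

\begin{lemma}\label{lem_trial}
The trial functions (\ref{choice}) have the following properties.
\begin{enumerate}
\item[(1)] $\Lambda(k)\leq1$ for every $k\neq0$.
\item[(2)] For $1/2\leq t\leq1$ and $p\in\mathbf{R}^3$,
\begin{align*}
u(p)+tb(p)\leq0.8+(0.35+0.22t)|p|^2.
\end{align*}
\end{enumerate}
\end{lemma}

We deduce the theorem before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We apply Proposition \ref{prop_red}. If $N_j=1$, we use (\ref{hydrogen}) with any
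$b$. Then $\alpha_j\alpha_j'=1/4=c_1$. If $N_j\geq2$, we use (\ref{choice}) and
Lemma \ref{lem_trial} with $t=1-1/N_j$. Then
\begin{align*}
N_j\alpha_j\alpha_j'=0.8(0.57N_j-0.22)=c_{N_j}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_trial}]
We repeatedly use the identity
\begin{align}\label{rz}
r^{\pm1}(1-z^2)^{3/2}=(1\mp z)^3.
\end{align}

(1) By (\ref{d_eps}) and (\ref{rz}),
\begin{align*}
d^2={}&\frac{2(1+3z^2)}{(1-z^2)^{3/2}}-2-2z^2(3+z^2)(1-z^2)\\
&+\frac12z^2(1-z^2)^2\bigl\{(1-z^2)^3+(1+3z^2)(1-z^2)^{3/2}\bigr\}.
\end{align*}
Since $(1-z^2)^{3/2}\leq1-z^2$, the expression in braces is at most
$2-z^2-z^6\leq2$. Put $g_j:=4^{-j}\binom{2j}{j}$, so that
\begin{align*}
(1-v)^{-1/2}=\sum_{j\geq0}g_jv^j,\qquad
(1-v)^{-3/2}=\sum_{j\geq0}(2j+1)g_jv^j.
\end{align*}
Using $(2j+1)g_j=(2j+2)g_{j+1}$, we obtain
\begin{align}\label{dseries}
d^2\leq z^2\Bigl\{\sum_{j\geq0}2(8j+9)g_{j+1}z^{2j}-5+2z^2+3z^4\Bigr\}
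=:\sum_{j\geq0}R_jz^{2j+2}.
\end{align}
Here
\begin{align*}
R_0=4,\quad R_1=\frac{59}4,\quad R_2=\frac{149}8,\quad R_3=\frac{1155}{64},
\end{align*}
and $R_j=2(8j+9)g_{j+1}$ for all $j\geq3$.

Let $\Sigma:=(X+Y)/2$, so that $(X^2+Y^2)/(X+Y)=\Sigma(1+z^2)$. We apply Jensen's
inequality to the convex function $x\mapsto(x+12)^{-1/2}$, with the weights
$X/(2\Sigma)$ and $Y/(2\Sigma)$. This gives
\begin{align*}
f(p)+f(q)\geq\sqrt{2/5}\;2\Sigma\,\{\Sigma(1+z^2)+12\}^{-1/2},
\end{align*}
that is,
\begin{align}\label{jensen}
\frac1{(f(p)+f(q))^2}\leq\frac58\Bigl(\frac{1+z^2}{\Sigma}+\frac{12}{\Sigma^2}\Bigr).
\end{align}

Now let $q=p+k$, and put
\begin{align*}
y:=p+\frac k2,\qquad\omega^2:=1+\frac{|k|^2}4,\qquad
v:=\frac{|k|^2}{4\omega^2}=1-\frac1{\omega^2}\in(0,1).
\end{align*}
Then $\Sigma=|y|^2+\omega^2$ and $z=y\cdot k/\Sigma$. In polar coordinates we
have, for $l=1,2$,
\begin{align*}
J_{j,l}&:=\frac1{2\pi^2|k|^2}\int\frac{z^{2j+2}}{\Sigma^l}\,dy
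=\frac{2|k|^{2j}}{\pi(2j+3)}\int_0^\infty
\frac{\varrho^{2j+4}\,d\varrho}{(\varrho^2+\omega^2)^{2j+2+l}}\\
&=\frac{(4v)^j\omega^{1-2l}}{\pi(2j+3)}\,
\frac{\Gamma(j+\frac52)\Gamma(j+l-\frac12)}{\Gamma(2j+l+2)}.
\end{align*}
Since $\Gamma(j+\frac12)=\sqrt\pi\,j!\,g_j$, this means
\begin{align}\label{J}
J_{j,1}=\frac{\sqrt{1-v}}8\,\frac{g_j}{j+1}\,v^j,\qquad
J_{j,2}=\frac{(1-v)^{3/2}}8\,\frac{g_{j+1}}{2j+3}\,v^j.
\end{align}
Put $\delta_j:=12g_{j+1}/(2j+3)$ and $R_{-1}:=0$. By (\ref{dseries}),
(\ref{jensen}) and (\ref{J}),
\begin{align}
\Lambda(k)&\leq\frac5{64}\sqrt{1-v}\sum_{j\geq0}Q_jv^j,\label{Lseries}\\
Q_j&:=(R_j+R_{j-1})\frac{g_j}{j+1}+R_j\delta_j-R_{j-1}\delta_{j-1}.\notag
\end{align}
The coefficients grow at most polynomially, so the rearrangement of the series is
legitimate.

We have $(\delta_0,\delta_1,\delta_2,\delta_3)=(2,\frac9{10},\frac{15}{28},\frac{35}{96})$,
and hence
\begin{align*}
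Q_0=12,\quad Q_1=9.9625,\quad Q_2=0.874\ldots,\quad Q_3=-0.533\ldots.
\end{align*}
For $j\geq4$,
\begin{align*}
\frac{R_j}{R_{j-1}}=\frac{(8j+9)(2j+1)}{(8j+1)(2j+2)}\leq\frac{j+2}{j+1},\qquad
\frac{\delta_j}{\delta_{j-1}}=\frac{(2j+1)^2}{(2j+2)(2j+3)}\leq\frac{j+1}{j+2}.
\end{align*}
So $R_j\delta_j\leq R_{j-1}\delta_{j-1}$ for $j\geq4$, and
$R_j\leq(j+2)R_3/5\leq3.61(j+2)$ for $j\geq3$. Consequently
\begin{align*}
Q_j\leq3.61\,\frac{2j+3}{j+1}\,g_j\leq8g_j\qquad(j\geq4),
\end{align*}
and
\begin{align*}
\sum_{j\geq0}Q_jv^j\leq12+10v+v^2+8\sum_{j\geq3}g_jv^j
=\frac8{\sqrt{1-v}}+4+6v-2v^2.
\end{align*}
Finally, $\sqrt{1-v}\leq1-v/2-v^2/8$ implies
\begin{align*}
\sqrt{1-v}\,(4+6v-2v^2)\leq4+4v-\frac{11}2v^2+\frac{v^3+v^4}4
\leq4+4v-5v^2\leq\frac{24}5.
\end{align*}
By (\ref{Lseries}), $\Lambda(k)\leq\frac5{64}(8+\frac{24}5)=1$.

\medskip
(2) By (\ref{rz}) and $\sqrt{1-z^2}\leq1$, we have
\begin{align*}
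2\epsilon r&=(1-z)^2(z-z^2-z^3+z^4),\\
\epsilon^2(1+r)&\leq\frac14(1-z)^2z^2(1-z^2)^3(2+z+z^2).
\end{align*}
The product $(1-z^2)(2+z+z^2)$ is at most $2$ for $-1\leq z\leq0$, and at most
$2+z-z^2\leq9/4$ for $0\leq z\leq1$. Therefore
\begin{align*}
2\epsilon r+\epsilon^2(1+r)
\leq(1-z)^2\Bigl(z-\frac7{16}z^2-z^3-\frac18z^4+\frac9{16}z^6\Bigr).
\end{align*}
By (\ref{u_eps}) and Proposition \ref{prop_int},
\begin{align}
u(p)&\leq u_0(s)+u_1(s),\qquad u_1(s):=\frac{1+s}{\sqrt{2+s}}\,\Pi(\sigma),
\label{u1}\\
\Pi&:=\frac12M_1-\frac7{48}M_2-\frac14M_3-\frac1{40}M_4+\frac9{112}M_6.\notag
\end{align}
The right hand side of (\ref{u1}) is an elementary function of $s$. The assertion
for $t=1/2$ and $t=1$ now follows from Proposition \ref{prop_line} in the
Appendix. Both sides of the assertion are affine in $t$, so it holds for all
$1/2\leq t\leq1$.
\end{proof}

\noindent\textbf{Remark.}
If each species has two spin states, the proof of Proposition \ref{prop_red}
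applies with $\mathfrak h\otimes\mathbf C^2$ in place of $\mathfrak h$. The
partial trace of $\gamma$ over the spin lies between $0$ and $2$. Applying Lemma
\ref{lem_pauli} to one half of it, we get (\ref{second}) with $2b$ in place of
$b$. Since $b\leq0.031+0.4s$, Lemma \ref{lem_trial} gives
$u+2b\leq0.831+0.97s$. So the energy is at least
\begin{align*}
-\frac{0.807}4\Bigl(\frac{N_1}{\kappa_1}+\frac{N_2}{\kappa_2}\Bigr).
\end{align*}
This is the bound quoted in the introduction. It is not strong enough for
Assumption \ref{ass_F}.

\section{Appendix}\label{sec_app}

The estimates below require only the values of elementary functions at finitely
many points.

\subsection{Estimate for the function $u_1$}

\begin{lemma}\label{lem_u1}
We have $u_1(s)\leq0.1045-0.03s$ for $0\leq s\leq3$, and $u_1(s)\leq0.015$ for
$s\geq3$.
\end{lemma}

\begin{proof}
The polynomials $M_j$ of Proposition \ref{prop_int} are
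\begin{align*}
M_1&=\sigma,\qquad M_2=\tfrac12(1-2\sigma+3\sigma^2),\qquad
M_3=\tfrac12(3\sigma-6\sigma^2+5\sigma^3),\\
M_4&=\tfrac18(3-12\sigma+42\sigma^2-60\sigma^3+35\sigma^4),\\
M_6&=\tfrac1{16}(5-30\sigma+165\sigma^2-460\sigma^3+735\sigma^4-630\sigma^5
+231\sigma^6).
\end{align*}
Put $\sigma=0.3+x$, so that $-0.3<x\leq0.2$. With the coefficients rounded to
five places,
\begin{align*}
\Pi={}&0.04868+0.42861x-0.02335x^2-0.67050x^3\\
&+0.40215x^4-1.07578x^5+1.16016x^6.
\end{align*}
The sum of the terms of degree at least $3$ is non-positive for $0\leq x\leq0.2$,
and is at most $|x|^3$ for $-0.3\leq x\leq0$. Allowing for the rounding, we have
\begin{align}\label{Pi}
\Pi\leq0.0488+0.4286x+\max(-x,0)^3.
\end{align}

If $0\leq s\leq3$, then $x\geq-0.1$, and (\ref{Pi}) gives
\begin{align*}
\Pi\leq0.4286\sigma-0.0787=\sigma(0.2712-0.0787s).
\end{align*}
The last expression is positive, and
$(1+s)(2+s)^{-3/2}\leq2\cdot3^{-3/2}<0.385$. This proves the first bound.

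If $s\geq3$, then $x\leq-0.1$. The right hand side of (\ref{Pi}) is increasing in
$x$. It is less than $0.007$ at $s=3$, and negative at $s=4$. So $u_1(s)<0$ for
$s\geq4$, and $u_1(s)\leq0.007\cdot5/\sqrt6<0.015$ for $3\leq s\leq4$.
\end{proof}

\subsection{Linear upper bounds}

We regard $b=\frac25(1+s)^2/(13+s)$ as a function of $s$.

\begin{proposition}\label{prop_line}
For every $s\geq0$,
\begin{align}
u_0(s)+u_1(s)+\tfrac12b(s)&\leq0.8+0.46s,\label{line1}\\
u_0(s)+u_1(s)+b(s)&\leq0.8+0.57s.\label{line2}
\end{align}
\end{proposition}

\begin{proof}
We have $b'(s)<0.4$ and $b''(s)=\frac{576}5(13+s)^{-3}>0$. The representation
\begin{align*}
u_0(s)=\frac2\pi\int_0^1
\Bigl(\sqrt{1+\tau^2s}-\frac{1-\tau^2}{\sqrt{1+\tau^2s}}\Bigr)\frac{d\tau}{\tau^2}
\end{align*}
shows that $u_0''$ is negative and increasing. Explicitly,
\begin{align*}
u_0'(s)&=\frac1\pi\Bigl(\frac{s-1}{s^{3/2}}\arsinh\sqrt s+\frac{\sqrt{1+s}}s\Bigr),\\
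u_0''(s)&=\frac1{2\pi}\Bigl(\frac{3-s}{s^{5/2}}\arsinh\sqrt s
-\frac3{s^2\sqrt{1+s}}\Bigr).
\end{align*}

First let $0\leq s\leq3$, and put
$\Phi(s):=u_0(s)+0.1045-0.03s+\frac12b(s)$. This function is concave on $[0,3]$,
because
\begin{align*}
\Phi''(s)\leq u_0''(3)+\frac12b''(0)=-\frac1{12\pi}+\frac{288}{10985}<0.
\end{align*}
At $s=3/2$ we have, rounded to five places,
\begin{align*}
u_0=1.34071,\quad u_0'=0.42491,\quad\tfrac12b=0.08621,\quad\tfrac12b'=0.06302.
\end{align*}
So $\Phi(3/2)<1.4865$ and $0.4579<\Phi'(3/2)<0.458$. The tangent line at $3/2$
therefore lies below $0.8+0.46s$ for $s\geq0$. By Lemma \ref{lem_u1}, this proves
(\ref{line1}) on $[0,3]$.

On $[1/2,3]$ we have $\frac12b(s)\leq0.11s$, by convexity and the values
$b(1/2)=1/15$ and $b(3)=0.4$. So (\ref{line1}) implies (\ref{line2}) there. On
$[0,1/2]$ we use $u_0\leq\frac2\pi(1+\frac56s)$ and $b\leq0.031+0.072s$. Then the
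left hand side of (\ref{line2}) is at most $0.773+0.573s$, which is sufficient.

Next let $s\geq3$, so that $u_1\leq0.015$. The concave function $u_0$ lies below
its tangent lines. Rounding their coefficients upwards, we obtain the following
bounds.
\begin{center}
\begin{tabular}{c|c|c|c|c}
interval & $s_0$ & $u_0(s_0)$ & $u_0'(s_0)$ & upper bound for $u_0(s)$\\ \hline
$[3,7]$ & $4$ & $2.29762$ & $0.35026$ & $0.897+0.351s$\\
$[7,17]$ & $9$ & $3.85886$ & $0.28335$ & $1.309+0.284s$\\
$[17,47]$ & $25$ & $7.65515$ & $0.20625$ & $2.5+0.2063s$\\
$[47,\infty)$ & $64$ & $14.36140$ & $0.14884$ & $4.84+0.149s$
\end{tabular}
\end{center}
After these replacements, the left hand sides of (\ref{line1}) and (\ref{line2})
are convex on each interval. On the last interval their slopes are less than
$0.349$ and $0.549$, respectively. Thus it suffices to check the four endpoints.
In the next table, $\overline u$ is an upper bound for the adjacent lines at the
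endpoint, plus $0.015$.
\begin{center}
\begin{tabular}{c|c|c||c|c||c|c}
$s$ & $\overline u$ & $b$ & $\overline u+b/2$ & $0.8+0.46s$ & $\overline u+b$
& $0.8+0.57s$\\ \hline
$3$ & $1.965$ & $0.4$ & $2.165$ & $2.18$ & $2.365$ & $2.51$\\
$7$ & $3.369$ & $1.28$ & $4.009$ & $4.02$ & $4.649$ & $4.79$\\
$17$ & $6.152$ & $4.32$ & $8.312$ & $8.62$ & $10.472$ & $10.49$\\
$47$ & $12.212$ & $15.36$ & $19.892$ & $22.42$ & $27.572$ & $27.59$
\end{tabular}
\end{center}
Both inequalities hold in every row, and the proof is complete.
\end{proof}

\end{document}
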